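\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\bl}{\bar\ell}

\begin{document}

\title{Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for self-normalized vector martingales:\\ exact dependence on the condition number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the integral test of Sasai, Miyabe and Takemura to martingales in $\R^d$ with unbounded differences, normalized by their quadratic variation matrix. Given a regular bound on the growth of the condition number of this matrix, or no bound at all, we find one test for the upper class and another for the lower class, and we show that neither can be improved. The two tests agree when the condition number is bounded. A log-determinant correction of the statistic obeys a single test, whatever the condition number.
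\end{abstract}

\section{Main Result}

Let $S_n=x_1+\dots+x_n$ be a martingale in $\R^d$ for a filtration $\{\mathcal F_n\}$, and write $\E_n$ for $\E(\,\cdot\mid\mathcal F_n)$. We assume $\E_{n-1}|x_n|^2<\infty$ a.s. With $\|\theta\|_V^2:=\theta^\top V\theta$, put
\[
V_n:=\sum_{i=1}^n x_ix_i^\top,\qquad A_n^2:=\operatorname{tr}V_n,\qquad R_n:=\|S_n\|_{V_n^{-1}}.
\]
Let $\kappa_n$ be the condition number of $V_n$, the ratio of its largest eigenvalue to its smallest. An Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm (EFKP-LIL) decides by an integral whether a boundary $\psi(A_n^2)$ is reached infinitely often. For $d=1$ and deterministic normalization, such laws go back to Erd\H{o}s \cite{Erdos} and Feller \cite{Feller43,Feller46}. Martingale versions are in \cite{EM,BHW}, and self-normalized i.i.d.\ versions are in \cite{GK,CSW}. Sasai, Miyabe and Takemura \cite{SMT} obtained the test for $S_n/A_n$ when $d=1$ and $|x_n|\le c_n$ with a predictable $c_n=O(A_n/\psi(A_n^2)^3)$.

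For $d\ge2$ the statistic $R_n$ measures the error of least squares under an adaptive design. It has been bounded in terms of $\ln\det V_n$ by Lai and Wei \cite{LW}. Upper laws of the iterated logarithm involving the spectrum of $V_n$ were given by de la Pe\~na, Klass and Lai \cite{PKL}, Whitehouse, Wu and Ramdas \cite{WWR} and Janz \cite{Janz}. In particular, \cite{WWR} gives the rate $(\ln\ln A_n+d\ln\kappa_n)^{1/2}$, with a variance proxy in place of $V_n$, and shows that it is tight up to constant factors. Lattimore \cite{Lattimore} and Chen, Qian, Rakhlin and Zhivotovskiy \cite{CQRZ} constructed adaptive designs which make $R_n$ large. These results do not give an integral test. Our aim is to find the exact tests.

To include one-sided statements, fix a non-empty open convex cone $\Gamma\subset\R^d$ and let
\[
R_n^\Gamma:=\sup_{\theta\in\Gamma\setminus\{0\}}\frac{\theta\cdot S_n}{\|\theta\|_{V_n}}\le R_n.
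\]
This equals $R_n$ for $\Gamma=\R^d$, and $S_n/A_n$ for $d=1$, $\Gamma=(0,\infty)$. We measure the size of $x_n$ by
\[
\eta_n(r):=\sup_{\|\theta\|_{V_{n-1}}\le r}\frac{\E_{n-1}\chi(\theta\cdot x_n)}{\E_{n-1}(\theta\cdot x_n)^2},\qquad \chi(t):=\min(t^2,|t|^3).
\]
Here we use a regular conditional distribution, $0/0:=0$, and $\eta_n(r):=1$ if $V_{n-1}$ is singular.

Throughout, $\psi$ is a positive non-decreasing continuous function tending to infinity. The function $K\ge1$ is non-decreasing and continuous, or $K\equiv\infty$. For $d=1$ we take $K\equiv1$. Define the event
\[
\Omega(\psi,K):=\Big\{A_n\to\infty,\ \ \limsup_n\psi(A_{n-1}^2)^2\,\eta_n\big(\psi(A_{n-1}^2)\big)<\infty,\ \ \limsup_n\frac{\kappa_n}{K(A_n^2)}<\infty\Big\}.
\]
Thus $K\equiv\infty$ puts no restriction on $\kappa_n$. For $\lambda\ge e$ let
\[
K_*(\lambda):=\min\Big\{K(\lambda),\frac{\lambda}{\ln\lambda}\Big\},\qquad b(\lambda):=\frac{\lambda}{K_*(\lambda)\ln\lambda},
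\]
and
\begin{align*}
g_+&:=K_*^{(d-1)/2}\,\psi^d e^{-\psi^2/2},& I_+(\psi,K)&:=\int^\infty g_+(\lambda)\frac{db(\lambda)}{b(\lambda)},\\
g_-&:=(1+\psi^2/K)^{(d-1)/2}\,\psi e^{-\psi^2/2},& I_-(\psi,K)&:=\int^\infty g_-(\lambda)\frac{d\lambda}{\lambda}.
\end{align*}
We call $(\psi,K)$ \emph{regular} if, for large $\lambda$, $b$ is non-decreasing and $g_+$ is monotone. This is automatic for $K\equiv1$.

\begin{theorem}\label{th:main}
If $(\psi,K)$ is regular, $g_+\to0$ and $I_+(\psi,K)<\infty$, then
\begin{equation}\label{eq:validity}
R_n<\psi(A_n^2)\ \ a.a.\qquad\text{almost surely on }\Omega(\psi,K).
\end{equation}
If $I_-(\psi,K)=\infty$, then for every $\Gamma$
\begin{equation}\label{eq:sharpness}
R_n^\Gamma\ge\psi(A_n^2)\ \ i.o.\qquad\text{almost surely on }\Omega(\psi,K).
\end{equation}
\end{theorem}

Following \cite{SMT}, we refer to \eqref{eq:validity} as \emph{validity} and to \eqref{eq:sharpness} as \emph{sharpness}. Both conditions are necessary.

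\begin{theorem}\label{th:optimal}
Let $d\ge2$.

(a) Let $(\psi,K)$ be regular, and suppose that $g_+\not\to0$ or $I_+(\psi,K)=\infty$. For every $\Gamma$ there is a martingale with $|x_n|\le1$ for which $\Omega(\psi,K)\cap\{R_n^\Gamma\ge\psi(A_n^2)\ i.o.\}$ has positive probability.

(b) Suppose that $I_-(\psi,K)<\infty$ and $\psi(\lambda)=O(\lambda^{1/7})$. There is a martingale with $|x_n|=1$ for which $\Omega(\psi,K)\cap\{R_n<\psi(A_n^2)\ a.a.\}$ has probability one.
\end{theorem}

The growth bound in (b) serves only to make unit steps admissible in $\Omega(\psi,K)$.

If $K(\lambda)=O(\lambda^\alpha)$ with $\alpha<1$, then $\ln b$ is of the order $\ln\lambda$, and integration by parts reduces the condition for validity to $\int^\infty g_+\,d\lambda/\lambda<\infty$. For $K\equiv1$ both tests become
\[
I_d(\psi):=\int_1^\infty\psi(\lambda)^de^{-\psi(\lambda)^2/2}\frac{d\lambda}{\lambda},
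\]
the test for Brownian motion in $\R^d$ \cite[Section 4.12]{IM}. The matrix $V_n/A_n^2$ need not converge. For growing $K$ the tests separate. The table lists critical values of $\psi^2$, with $\ln_k$ the $k$-fold logarithm. At these values sharpness holds and validity fails, and any increase of the last coefficient reverses the conclusion.
\[
\begin{array}{l|l|l}
K(\lambda)&\text{sharpness}&\text{validity}\\ \hline
1&2\ln_2\lambda+(d+2)\ln_3\lambda&2\ln_2\lambda+(d+2)\ln_3\lambda\\
(\ln_2\lambda)^{1/2}&2\ln_2\lambda+\frac{d+5}{2}\ln_3\lambda&2\ln_2\lambda+\frac{3d+3}{2}\ln_3\lambda\\
\lambda^\alpha,\ 0<\alpha<1&2\ln_2\lambda+3\ln_3\lambda&\alpha(d-1)\ln\lambda+(d+2)\ln_2\lambda\\
\infty&2\ln_2\lambda+3\ln_3\lambda&(d-1)\ln\lambda+\ln_2\lambda
\end{array}
\qquad(d\ge2)
\]

For $d=1$ and $|x_n|\le c_n$ we have $\eta_n(r)\le rc_n/A_{n-1}$. So Theorem \ref{th:main} contains Theorem 1.1 of \cite{SMT} for every $\psi\to\infty$. (Bounded $\psi$ must be excluded there too, since $S_n/A_n<\sqrt3$ for $x_n=\pm2^n$.) Our hypothesis is weaker already for $d=1$, because $c_n$ may be replaced by $\E_{n-1}|x_n|^3/\E_{n-1}x_n^2$. For $\psi^2=O(\ln_2\lambda)$ it also covers i.i.d.\ differences with non-singular covariance under the condition $\E[|x_1|^2;|x_1|>t]=O(1/\ln_2t)$ of \cite{Feller46}.

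A single test is restored if we replace $R_n$ by the mixture statistic of \cite{PKL,APS},
\begin{equation}\label{eq:F}
F_n(a):=\det(I+V_n/a)^{-1/2}\exp\Big(\tfrac12\|S_n\|^2_{(V_n+aI)^{-1}}\Big),\qquad a>0.
\end{equation}

\begin{theorem}\label{th:single}
Let $g$ be positive and non-increasing, and let $q>1/2$. Almost surely on $\Omega((\ln\lambda)^q,\infty)$,
\[
\limsup_{a\to\infty}\,g(a)\sup_nF_n(a)=
\begin{cases}0&\text{if }\int^\infty g(a)\,da/a<\infty,\\ \infty&\text{if }\int^\infty g(a)\,da/a=\infty.\end{cases}
\]
\end{theorem}

We write $\mu_n$ for the smallest eigenvalue of $V_n$, so that $\kappa_n\le A_n^2/\mu_n\le d\kappa_n$, and we put $N_j:=\exp(2^j)$. The notation $X\lesssim Y$ means $X\le cY$ with $c$ independent of the running indices. The constant may depend on $d$, $\Gamma$, the given functions and a fixed number $C$. It depends on the path only where we argue on a fixed path. Only the values of $\psi$ and $K$ for large $\lambda$ matter.

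Section \ref{sec:prelim} turns powers of $F_n$ into super- and submartingales. Sections \ref{sec:validity} and \ref{sec:sharpness} prove the two halves of Theorems \ref{th:main} and \ref{th:single}. Section \ref{sec:optimal} proves Theorem \ref{th:optimal}.

\section{Preliminaries on Gaussian Mixtures}\label{sec:prelim}

We prove validity by a mixture, as in Robbins and Siegmund \cite{RS70}, and sharpness by selling mixtures, as in \cite[Chapter 5]{SV} and \cite{SMT}. Our arguments are measure-theoretic. The process $F_n$ need not be a martingale, and the main point of this section is that a small change of its exponent compensates for this.

For $t\ge1$ we have $\chi(ts)\le t^3\chi(s)$, and hence
\begin{equation}\label{eq:eta}
\eta_n(r)\le\eta_n(tr)\le t\,\eta_n(r).
\end{equation}
In particular $\Omega(\psi,K)\subset\Omega(\phi,K)$ if $\phi=O(\psi)$.

For $a>0$ let $\pi_a^\Gamma$ be the law $N(0,a^{-1}I)$ conditioned on $\Gamma$, and define
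\[
F_n^\Gamma(a):=\int e^{\theta\cdot S_n-\|\theta\|_{V_n}^2/2}\,\pi_a^\Gamma(d\theta).
\]
Suppressing $a$ in the notation, put
\[
W_n:=V_n+aI,\qquad Q_n:=\|S_n\|^2_{W_n^{-1}},\qquad D_n:=\ln\det(I+V_n/a).
\]
The \emph{posterior} at time $n$ is the law on $\Gamma$ with density proportional to $\exp(\theta\cdot S_n-\|\theta\|^2_{W_n}/2)$. Let $\bt_n$ be its mean. For $\Gamma=\R^d$ we have $F_n^\Gamma=F_n=e^{(Q_n-D_n)/2}$, $\bt_n=W_n^{-1}S_n$ and $\|\bt_n\|_{W_n}^2=Q_n$. In this case we also allow $a=0$ once $V_n$ is non-singular, with $F_n(0):=(\det V_n)^{-1/2}e^{R_n^2/2}$. Let
\[
z_n:=\bt_{n-1}\cdot x_n,\qquad\ell_n:=\|x_n\|^2_{W_{n-1}^{-1}},\qquad\bl_n:=\min(\ell_n,1),\qquad f_n:=F^\Gamma_n/F^\Gamma_{n-1}.
\]
The ratio $f_n$ is the mean of $e^{\theta\cdot x_n-(\theta\cdot x_n)^2/2}$ under the posterior at time $n-1$. Thus $f_n\le e^{1/2}$, however large $x_n$ is.

We have $\det W_n=(1+\ell_n)\det W_{n-1}$. For $\Gamma=\R^d$, the Sherman--Morrison formula gives the least squares recursion (cf.\ \cite{LW})
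\begin{equation}\label{eq:rec}
Q_n-Q_{n-1}=\frac{2z_n-z_n^2+\ell_n}{1+\ell_n}=2z_n+\ell_n-\frac{(z_n+\ell_n)^2}{1+\ell_n}.
\end{equation}
Since $\bl_n\le2\min\{1,\ln(1+\ell_n)\}$, comparison with an integral shows that
\begin{equation}\label{eq:sum}
\sum_{n>m}\bl_nH_{n-1}^{-q}\le\frac{2^{q+1}}{q-1}H_m^{1-q}\qquad\text{if }q>1,\ H_m\ge1,\ H_n-H_{n-1}=\ln(1+\ell_n).
\end{equation}
Also $\ell_n=\sum_j(\theta_j\cdot x_n)^2$ for a $W_{n-1}$-orthonormal basis $\theta_1,\dots,\theta_d$. So $\chi(\sqrt{\ell_n})\le d^{3/2}\sum_j\chi(\theta_j\cdot x_n)$, and
\begin{equation}\label{eq:ell}
\E_{n-1}\chi(\sqrt{\ell_n})\le d^{3/2}\eta_n(1)\,\E_{n-1}\ell_n.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $a,r>0$, let $V_n$ be non-singular and let $R_n^\Gamma\le r$. With $t=A_n^2/a$,
\[
\|\bt_n\|_{W_n}\le r+\sqrt d,\qquad F_n^\Gamma(a)\lesssim\exp\Big(\frac{r^2t}{2(1+t)}-\frac{D_n}2\Big).
\]
\end{lemma}

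\begin{proof}
Let $u(\theta)=\theta\cdot S_n-\|\theta\|_{W_n}^2/2$. The integral $\int_\Gamma e^{u(s\theta)}s^d\,d\theta$ does not depend on $s>0$. Differentiating at $s=1$, we find that the posterior mean of $\|\theta\|^2_{W_n}$ is $d+\bt_n\cdot S_n$. By Jensen's inequality $\|\bt_n\|_{W_n}^2\le d+r\|\bt_n\|_{W_n}$, which gives the first bound.

Let $\theta^*$ maximize $u$ on the closure of $\Gamma$. Since $\|\theta\|^2_{W_n}\ge(1+1/t)\|\theta\|_{V_n}^2$, we have $u(\theta^*)\le r^2t/(2(1+t))$. By convexity of $\Gamma$, $u(\theta)\le u(\theta^*)-\|\theta-\theta^*\|^2_{W_n}/2$ on $\Gamma$. Integrate this bound, and note that the $N(0,a^{-1}I)$-measure of $\Gamma$ does not depend on $a$.
\end{proof}

\begin{lemma}\label{lem:step}
There is $c_0=c_0(d)\ge1$ with the following property. Let $r\ge1$, $\eta>0$ and $\eps$ be $\mathcal F_{n-1}$-measurable. On the event where
\[
\|\bt_{n-1}\|_{W_{n-1}}\le r,\qquad\eta_n(r)\le\eta,\qquad c_0\eta\le\eps\le1/2,
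\]
we have
\begin{align}
\E_{n-1}\big[f_n^{1+\eps}\exp(c_0\eta\,\bl_n)\big]&\ge1\qquad\text{for every }\Gamma,\label{eq:sub}\\
\E_{n-1}\big[f_n^{1-\eps}\exp(-c_0\eta^{3/2}\eps^{-1/2}\,\bl_n)\big]&\le1\qquad\text{for }\Gamma=\R^d.\label{eq:super}
\end{align}
\end{lemma}

\begin{proof}
We drop the indices. The constants in $O(\cdot)$ depend only on $d$. We have $\E z=0$, $\E\chi(z)\le\eta\E z^2$ and, by \eqref{eq:ell}, $\E\chi(\sqrt\ell)=O(\eta)\E\ell$.

By Brascamp and Lieb \cite[Theorem 5.1]{BL}, multiplying a Gaussian density by a log-concave function and normalizing does not increase the central absolute moments of order at least one of a linear functional. Hence the posterior mean of $|(\theta-\bt)\cdot x|^3$ is at most $2\ell^{3/2}$. Since $e^{t-t^2/2}=1+t+O(|t|^3)$ on the whole line,
\[
f=1+z+O(|z|^3+\ell^{3/2}).
\]
Put $\Delta=\chi(z)+\chi(\sqrt\ell)$. Uniformly in $1/2\le\beta\le3/2$,
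\begin{equation}\label{eq:taylor}
f^\beta=1+\beta z+\tfrac12\beta(\beta-1)z^2+O(\Delta),\qquad f^\beta\bl=\ell+O(\Delta).
\end{equation}
Indeed, if $\Delta$ is below a small constant, this follows from Taylor's formula and $|z|\ell\le|z|^3+\ell^{3/2}$. Otherwise every term is $O(1+z^2+\ell)=O(\Delta)$, because $f\le e^{1/2}$. Therefore
\[
\E\big[f^{1+\eps}(1+c_0\eta\bl)\big]\ge1+\big(\eps/2-O(\eta)\big)\E z^2+\big(c_0-O(1)\big)\eta\,\E\ell.
\]
This gives \eqref{eq:sub} for large $c_0$.

For \eqref{eq:super} let $\beta=1-\eps$ and $y=\beta(z-z^2/2)$. By \eqref{eq:rec}, $\ell/(1+\ell)\le\ln(1+\ell)$ and convexity,
\[
f^\beta\le e^{y/(1+\ell)}\le e^y+\frac{\ell}{1+\ell}(1-e^y)\le1+\beta z-\frac\eps4z^2+O\big(\chi(z)+|z|\bl\big).
\]
Let $\delta=(c_0\eta/\eps)^{1/2}\le1$. Considering $|z|\le\delta\sqrt\ell$ and $|z|>\delta\sqrt\ell$ separately, we get $|z|\bl\le\delta^{-2}\chi(z)+\delta\chi(\sqrt\ell)$. Let $\gamma=\frac12\sqrt{c_0}\,\delta\eta\le\delta/4$. By the second relation in \eqref{eq:taylor},
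\[
f^\beta(1-\gamma\bl)\le1+\beta z-\frac\eps4z^2-\gamma\ell+O\big(\delta^{-2}\chi(z)+\delta\chi(\sqrt\ell)\big).
\]
The remainder has expectation $O(\eps/c_0)\E z^2+O(\gamma/\sqrt{c_0})\E\ell$. So the left-hand side has expectation at most $1$ for large $c_0$. Finally $1-\gamma\bl\ge e^{-2\gamma\bl}$ and $2\gamma=c_0\eta^{3/2}\eps^{-1/2}$.
\end{proof}

We also need a rough bound, which holds in particular on every $\Omega(\psi,K)$.

\begin{lemma}\label{lem:rough}
Almost surely on $\{A_n\to\infty,\ \eta_n(1)\to0\}$,
\[
R_n^2+A_n^2/A_{n-1}^2=O\big((\ln A_{n-1})^{3/2}\big),
\]
and $F_n^\Gamma(a)\to1$ as $a\to\infty$, uniformly over $n$ with $A_{n-1}^2\le a^{4/5}$.
\end{lemma}

\begin{proof}
For the first assertion take $a=0$ and $\Gamma=\R^d$. Fix $m$, let $H_n=1+\ln(\det V_n/\det V_m)$, and stop before the first round $n>m$ with $\eta_n(1)>d^{-3/2}/2$. On the given event we never stop if $m$ is large. Before stopping, $\ell-\bl\le\chi(\sqrt\ell)$ and \eqref{eq:ell} give $\E_{n-1}\ell_n\le2\E_{n-1}\bl_n$. By \eqref{eq:sum}, the stopped sum $\sum\ell_nH_{n-1}^{-3/2}$ has finite expectation. By \eqref{eq:rec},
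\[
\E_{n-1}\big[R_n^2H_n^{-3/2}\big]\le R_{n-1}^2H_{n-1}^{-3/2}+H_{n-1}^{-3/2}\E_{n-1}\ell_n.
\]
A non-negative process which is a supermartingale up to summable non-negative predictable terms converges \cite{RS71}. Hence $R_n^2=O(H_n^{3/2})$ and $\ell_n=O(H_{n-1}^{3/2})$. The first assertion follows from $H_n=O(\ln A_n)$ and $A_n^2\le(1+\ell_n)A_{n-1}^2$.

Since $|S_n|\le A_nR_n$, we get $|S_n|^2+A_n^2=o(a)$ uniformly for $A_{n-1}^2\le a^{4/5}$. Substitute $\theta=\xi/\sqrt a$ in $F_n^\Gamma(a)$ and use dominated convergence.
\end{proof}

\section{Validity}\label{sec:validity}

We bound $F_n(a)$ first for $a=0$ and then for large $a$.

\begin{lemma}\label{lem:zero}
Almost surely on $\Omega(\sqrt{\ln\lambda},\infty)$, $R_n^2\le\ln\det V_n+O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rough} and \eqref{eq:eta}, $\eta_n(1+R_{n-1})=O((\ln A_{n-1})^{-3/4})$. Take $a=0$ and $H_n=1+\ln(\det V_n/\det V_m)$. If $m$ is large, then for all $n>m$
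\[
\eta_n(1+R_{n-1})\le H_{n-1}^{-0.7}/(2c_0).
\]
For fixed $m$, stop before the first round in which this fails. By \eqref{eq:super} with $\eps=1/2$, the stopped process $F_n(0)^{1/2}\exp(-\sum_{i=m+1}^n\bl_iH_{i-1}^{-1.05})$ is a non-negative supermartingale given $\mathcal F_m$, so it is a.s.\ bounded. The sum in the exponent is bounded by \eqref{eq:sum}.
\end{proof}

Define the stopping times
\[
\sigma_k:=\min\{n\mid A_n^2\ge e^{k/2}\}.
\]

\begin{proposition}\label{prop:large}
Let $h$ be continuous and non-decreasing with $h(\lambda)\ge\ln_2\lambda$, and let $p_k>0$ be summable. Put $\nu_k:=\min\{n\ge\sigma_k\mid\ln A_n^2>k+h(A_n^2)\}$, with $\min\emptyset=\infty$. Almost surely on $\Omega(\sqrt h,\infty)$,
\[
\lim_{k\to\infty}p_k\sup_{n\le\nu_k}F_n(e^k)=0.
\]
\end{proposition}

\begin{proof}
We may assume $p_k\ge k^{-2}$. Since $p_k$ can be multiplied by any integer, it suffices to show that the upper limit is at most $1$. By Lemma \ref{lem:rough}, $\max_{n\le\sigma_k}F_n(e^k)\le2$ for large $k$.

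Fix an integer $C$ and a large $k$. Take $a=e^k$ and write $h_n=h(A_n^2)$. On $\{\sigma_k<\infty,F_{\sigma_k}\le2\}$ let $\zeta$ be the first $n\ge\sigma_k$ at which
\[
F_n\ge1/p_k,\qquad\text{or}\qquad n=\nu_k,\qquad\text{or}\qquad\eta_{n+1}(\sqrt{h_n})>C/h_n.
\]
For $\sigma_k\le n<\zeta$ we have $\ln k\le2h_n$, $D_n\le2dh_n$ and $Q_n=2\ln F_n+D_n\lesssim h_n$. So by \eqref{eq:eta},
\[
\eta_{n+1}(1+\sqrt{Q_n})\le C'/(\ln k+D_n)
\]
with $C'=C'(C,d)$. Take $\eps=c_0C'/\ln k$. By \eqref{eq:super}, $F_n^{1-\eps}e^{-G_n}$ is a supermartingale from $\sigma_k$ to $\zeta$, where
\[
G_n=C'\sqrt{c_0\ln k}\sum_{i=\sigma_k+1}^n\frac{\bl_i}{(\ln k+D_{i-1})^{3/2}}\lesssim1
\]
by \eqref{eq:sum}. The maximal inequality gives
\[
\Prob\big(\sigma_k<\infty,\ F_{\sigma_k}\le2,\ \zeta<\infty,\ F_\zeta\ge1/p_k\big)\lesssim p_k^{1-\eps}\le p_kk^{2\eps}\lesssim p_k.
\]
Apply the Borel--Cantelli lemma for each $C$. On $\Omega(\sqrt h,\infty)$ there is a $C$ for which the third reason for stopping does not occur when $k$ is large.
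\end{proof}

The convergent half of Theorem \ref{th:single} follows. Take $h(\lambda)=\ln\lambda$, so that $\nu_k=\infty$, and $p_k=g(e^k)$. By \eqref{eq:F}, $F_n(a)\le e^{d/2}F_n(e^k)$ for $e^k\le a\le e^{k+1}$.

We turn to \eqref{eq:validity}. All $\lambda$ below are large. From $g_+\le1$ we get $\psi^2\ge\ln K_*$ (for $d=1$ recall $K_*=1$). Since $g_+$ is non-increasing and $I_+<\infty$, the product $g_+\ln b$ is bounded. If $b\ge\lambda^{1/4}$, this gives $\psi^2\ge\ln_2\lambda$. In the other case
\begin{equation}\label{eq:smallb}
b(\lambda)<\lambda^{1/4}\quad\Rightarrow\quad K_*\ge\lambda^{1/2},\quad d\ge2,\quad\psi^2\ge\tfrac12\ln\lambda.
\end{equation}
Hence the non-decreasing function
\[
h(\lambda):=2\ln(\lambda/b(\lambda))=2\ln K_*(\lambda)+2\ln_2\lambda
\]
is at most $4\psi^2$, and $\Omega(\psi,K)\subset\Omega(\sqrt h,\infty)$. Let $\phi:=\min(\psi,\sqrt{2d\ln\lambda})$. Then
\begin{equation}\label{eq:g}
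K_*^{(d-1)/2}\phi^de^{-\phi^2/2}\le g:=g_++\lambda^{-1/2}.
\end{equation}
With $\sup\emptyset=0$, put
\[
p_k:=e^{-k/4}+\sup\{g(\lambda)\mid b(\lambda)\ge e^{k/4}\}.
\]
The supremum is at most $e^{-k/8}$ plus four times the part of $I_+$ over $e^{(k-1)/4}\le b\le e^{k/4}$. So $\sum p_k<\infty$.

Fix a path in $\Omega(\psi,K)$ outside the null sets of Lemma \ref{lem:zero} and Proposition \ref{prop:large}. Suppose that $R_n\ge\psi(A_n^2)$ for infinitely many $n$. For such $n$ put
\[
\lambda=A_n^2,\qquad k=\lfloor\ln(\mu_n/\phi(\lambda)^2)\rfloor.
\]
Along a subsequence, one of the following two cases holds.

\begin{description}
\item[Case 1] $k$ is bounded above. Then $\mu_n\lesssim\ln\lambda$, so $\lambda/\ln\lambda\lesssim\kappa_n\lesssim K(\lambda)$ along the subsequence. Being monotone, $b$ is bounded. By \eqref{eq:smallb}, $\phi^2\ge\frac12\ln\lambda$ and Lemma \ref{lem:zero} applies. It gives
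\[
\phi^2\le R_n^2\le(d-1)\ln\lambda+\ln_2\lambda+O(1).
\]
As $K_*\gtrsim\lambda/\ln\lambda$, the left-hand side of \eqref{eq:g} is bounded away from $0$ along the subsequence. This contradicts $g\to0$.

\item[Case 2] $k\to\infty$. Take $a=e^k$. Then $W_n\le(1+\phi^{-2})V_n$ as quadratic forms, so $Q_n\ge\phi^2-1$. Also $e^{D_n}\lesssim\phi^{2d}\kappa_n^{d-1}$. By \eqref{eq:g},
\[
1/F_n(e^k)\lesssim g(\lambda)\big(\kappa_n/K_*(\lambda)\big)^{(d-1)/2}.
\]
If $b(\lambda)\ge e^{k/4}$, then $K_*(\lambda)=K(\lambda)$ and the right-hand side is $\lesssim p_k$. Otherwise \eqref{eq:smallb} applies, because $e^k\le\lambda$, and
\[
\frac{\kappa_n}{K_*(\lambda)}\le\frac{\lambda}{e^k\phi^2}\cdot\frac{b(\lambda)\ln\lambda}{\lambda}\le2e^{-3k/4}.
\]
In both situations $p_kF_n(e^k)\gtrsim1$.

It remains to check $n\le\nu_k$. Either $b(\lambda)=1$, or $b(\lambda)=\lambda/(K(\lambda)\ln\lambda)\lesssim\mu_n/\phi^2$. So $b(\lambda)\lesssim e^k$. Since $b$ is non-decreasing, for $\sigma_k\le i\le n$ and large $k$
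\[
\ln A_i^2-k\le\ln\big(A_i^2/b(A_i^2)\big)+O(1)\le h(A_i^2).
\]
Thus $n<\nu_k$, and we have a contradiction to Proposition \ref{prop:large}.
\end{description}
This proves \eqref{eq:validity}.

\section{Sharpness}\label{sec:sharpness}

\subsection{Selling submartingales}

An \emph{account} is a non-negative adapted process $Y^k$, together with a predictable interval of rounds in which it is \emph{open}, such that $\E_{n-1}Y^k_n\ge Y^k_{n-1}$ in these rounds. The gain from selling $p_k$ units of each account is
\begin{equation}\label{eq:gain}
X_n:=\sum_{i\le n}\ \sum_{k\text{ open in round }i}p_k(Y^k_{i-1}-Y^k_i).
\end{equation}
Suppose that, with a non-random constant,
\begin{equation}\label{eq:exposure}
\sum_{k\text{ open in round }n}p_k(Y^k_{n-1}+Y^k_n)\lesssim1.
\end{equation}
Then $X_n$ is a supermartingale with bounded increments. When stopped on falling below a fixed level, it is bounded below and has a finite limit. Therefore
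\begin{equation}\label{eq:nogain}
\Prob(X_n\to\infty)=0.
\end{equation}
The next lemma will give \eqref{eq:exposure}. It is the source of the function $g_-$.

\begin{lemma}\label{lem:total}
Let $r\ge2$ and $1\le J\le\infty$. Suppose that $V_n$ is non-singular, $R_n^\Gamma\le r$ and $\kappa_n\le CJ$. Then $F_n^\Gamma(e^k)\lesssim1$ for $e^k\ge r^2A_n^2$, and
\[
(1+r^2/J)^{(d-1)/2}\,re^{-r^2/2}\sum_{k:\ e^k<r^2A_n^2}F_n^\Gamma(e^k)\lesssim1.
\]
The constants do not depend on $r$ or $J$.
\end{lemma}

\begin{proof}
The first bound is immediate from Lemma \ref{lem:upper}. For the second, put $t=A_n^2e^{-k}$ and $s=(1+t)/r^2$. Then
\[
e^{D_n}\ge\Big(1+\frac td\Big)\Big(1+\frac t{d\kappa_n}\Big)^{d-1}\gtrsim sr^2\min(1,s)^{d-1}(1+r^2/J)^{d-1}.
\]
By Lemma \ref{lem:upper}, the $k$-th term, including the factor in front of the sum, is
\[
\lesssim s^{-1/2}\min(1,s)^{-(d-1)/2}e^{-1/(2s)}\lesssim\min(s,s^{-1/2}).
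\]
The terms with $t\ge1$ are dominated by two geometric series. There are $O(\ln r)$ terms with $r^{-2}<t<1$, and each is $O(r^{-2})$.
\end{proof}

\subsection{Cycles and their accounts}

Assume $I_-(\psi,K)=\infty$. Put $r_j:=\psi(N_{j+1})$ and $g_j:=g_-(N_{j+1})$. The function $g_-$ is non-increasing once $\psi^2\ge d$, so $\sum2^jg_j=\infty$. Call $j$ \emph{good} if
\[
r_j\le2r_{j-1}\qquad\text{and}\qquad r_j^2\le2j.
\]
For large $j$ violating the first condition, $g_j/g_{j-1}\le r_j^de^{-3r_j^2/8}\le1/4$. These $j$ contribute at most half of each partial sum of $\sum2^jg_j$, up to an additive constant. For $j$ violating the second condition, $2^jg_j\lesssim j^{d/2}(2/e)^j$. Hence
\begin{equation}\label{eq:good}
\sum_{j\text{ good}}\min(2^jg_j,1)=\infty.
\end{equation}

Fix an integer $C$. We use only good $j$ which are large in terms of $C$ and $d$. The $j$-th cycle starts at $\tau_j:=\min\{n\mid A_n^2\ge N_j\}$. Its accounts are the $2^{j-1}$ integers $k$ with $\frac542^j<k\le\frac742^j$. For these we take $a=e^k$, $\eps_j:=c_0C/r_j^2$ and
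\[
p_k:=\min(g_j,2^{-j}),\qquad Y_n^k:=F_n^\Gamma(e^k)^{1+\eps_j}\exp\Big(\eps_j\sum_{i=\tau_j+1}^n\bl_i\Big).
\]
Account $k$ is open in the rounds $n>\tau_j$ which precede the first failure of
\begin{equation}\label{eq:open}
A_{n-1}^2<e^{k+2r_j^2},\qquad R_{n-1}^\Gamma\le r_j,\qquad\kappa_{n-1}\le CK(N_{j+1}),\qquad\eta_n(2r_j)\le C/r_j^2.
\end{equation}
By Lemma \ref{lem:upper} and \eqref{eq:sub}, this is an account in the above sense. Since $e^{k+2r_j^2}\le N_j^{7/4}e^{4j}<N_{j+1}$, accounts of different cycles are never open together.

In an open round $n$ we have $\sum_{i\le n}\bl_i\le1+2D_{n-1}\lesssim r_j^2$ and $F^\Gamma_n\le e^{1/2}F^\Gamma_{n-1}\lesssim e^{r_j^2/2}$. As $\eps_jr_j^2$ is constant,
\begin{equation}\label{eq:YF}
Y_{n-1}^k\lesssim F_{n-1}^\Gamma(e^k),\qquad Y_n^k\lesssim F_n^\Gamma(e^k)\lesssim F_{n-1}^\Gamma(e^k).
\end{equation}
Lemma \ref{lem:total} at time $n-1$, with $r=r_j$ and $J=K(N_{j+1})$, now gives \eqref{eq:exposure}.

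\subsection{The gain along a path below the boundary}

Fix a path in $\Omega(\psi,K)$ on which the conclusions of Lemma \ref{lem:rough} hold and $R_n^\Gamma<\psi(A_n^2)$ a.a. For good $j$ we have $r_j/2\le\psi\le r_j$ on $[N_j,N_{j+1}]$. By \eqref{eq:eta} there is therefore a $C$ such that, for all large good $j$, the last three conditions in \eqref{eq:open} hold whenever $N_j\le A_{n-1}^2\le N_{j+1}$.

By Lemma \ref{lem:rough}, every account of such a cycle opens, with the value $Y^k_{\tau_j}=1+o(1)$. If $n$ is its last open round, then $A_n^2\ge e^{k+2r_j^2}$, and the same lemma gives $A_n^2<N_{j+1}$. So $D_n\ge2r_j^2$ and $R_n^\Gamma\le r_j$. By \eqref{eq:YF} and Lemma \ref{lem:upper}, the final value of the account is $O(e^{-r_j^2/2})=o(1)$. These estimates are uniform in $k$. Hence the gain over the cycle is
\[
\big(\tfrac12+o(1)\big)\min(2^jg_j,1).
\]
Within the cycle, $X_n-X_{\tau_j}$ is bounded below by a constant, by \eqref{eq:exposure} and the bound on the final values. So \eqref{eq:good} implies $X_n\to\infty$. Applying \eqref{eq:nogain} for $C=1,2,\dots$, we obtain \eqref{eq:sharpness}.

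\subsection{The single test}

We prove the divergent half of Theorem \ref{th:single}. The following lemma replaces Lemma \ref{lem:total} and involves no condition number.

\begin{lemma}\label{lem:hump}
Let $0<p_k\le1/k$ and $e^{-1/16}p_k\le p_{k+1}\le p_k$. If $V_n$ is non-singular and $p_kF_n(e^k)\le C$ for all $k\ge k_0\ge1$, then
\[
\sum_{k_0\le k\le2\ln A_n^2}p_kF_n(e^k)\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $v_i$ be the eigenvalues of $V_n$, and $s_i$ the coordinates of $S_n$ in an orthonormal eigenbasis. Then
\[
2\frac{d\ln F_n(a)}{d\ln a}=U(a)-P(a),\qquad U(a):=\sum_i\frac{v_i}{v_i+a},\qquad P(a):=\sum_i\frac{s_i^2a}{(v_i+a)^2}.
\]
The function $U-P$ is rational of degree at most $2d$, so $\{|U-P|>1/4\}$ is a union of $O(d)$ intervals. On each of them the ratios of consecutive terms $p_kF_n(e^k)$ are all at least $e^{1/16}$ or all at most $e^{-1/16}$. These terms have a bounded sum.

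For the other $a=e^k$ we have $P\le d+1$. If $a\le A_n^2$, then $U\ge1/2$ and $P\ge1/4$. So some summand of $P$ lies in $[1/(4d),d+1]$. The $i$-th summand is within a factor $4$ of $(s_i^2/v_i)e^{-|k-\ln v_i|}$, so the number of such $k$ is bounded in terms of $d$. If $a>A_n^2$, then $Q_n\le2P$ and $F_n(a)\le e^{d+1}$. Finally, the sum of $1/k$ over $\ln A_n^2<k\le2\ln A_n^2$ is bounded.
\end{proof}

Assume $\int^\infty g(a)\,da/a=\infty$ and put
\[
w_k:=\max\{k^{-2},\min(g(e^k),1/k)\},\qquad p_k:=\inf_{i\ge0}e^{i/16}w_{k+i}.
\]
The sequence $w_k$ is non-increasing, and $\sum w_k=\infty$ by Cauchy condensation. For large $k$ we have $w_{2k}\le p_k\le w_k$. So $\sum p_k=\infty$, $p_k\gtrsim k^{-2}$, and $p_k$ is as in Lemma \ref{lem:hump}.

Suppose that the upper limit in Theorem \ref{th:single} is finite. By the convergent half applied to $(\ln a)^{-2}$, there are a.s.\ integers $C$ and $k_0$ such that for all $n>\sigma_{k_0}$
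\begin{equation}\label{eq:open2}
\sup_{k\ge k_0}p_kF_{n-1}(e^k)\le C,\qquad\eta_n\big((\ln A_{n-1}^2)^q\big)\le C(\ln A_{n-1}^2)^{-2q}.
\end{equation}
Fix $C$ and $k_0$. We may take $k_0$ large in terms of $C$. Let account $k\ge k_0$ be open in the rounds $n>\sigma_k$ which precede the first failure of \eqref{eq:open2} after $\sigma_{k_0}$, and put
\[
Y_n^k:=F_n(e^k)^{1+1/\ln k}\exp\Big(c_0C\sum_{i=\sigma_k+1}^n\bl_i(\ln A_{i-1}^2)^{-2q}\Big).
\]
In an open round we have $k\le2\ln A_{n-1}^2$, $F_{n-1}\lesssim k^2$ and $1+D_{n-1}\lesssim\ln A_{n-1}^2$. Thus $Q_{n-1}\le(\ln A_{n-1}^2)^{2q}$, and \eqref{eq:sub} applies. The sum in the exponent is bounded by \eqref{eq:sum}, so $Y_{n-1}^k+Y_n^k\lesssim F_{n-1}(e^k)$. Lemma \ref{lem:hump} gives \eqref{eq:exposure}. If \eqref{eq:open2} never fails, the gain \eqref{eq:gain} satisfies
\[
X_n\ge\sum_{k\ge k_0,\ \sigma_k<n}p_kY^k_{\sigma_k}-O(1).
\]
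This tends to infinity, because $Y^k_{\sigma_k}\to1$ by Lemma \ref{lem:rough}. By \eqref{eq:nogain}, Theorem \ref{th:single} is proved.

\section{Optimality}\label{sec:optimal}

In this section $\bt_n=V_n^{-1}S_n$ and $\ell_n=\|x_n\|^2_{V_{n-1}^{-1}}$. Each $x_n$ is a predictable vector multiplied by an independent fair sign. Thus $V_n$ and $\ell_n$ are predictable, and
\begin{equation}\label{eq:sign}
\eta_n(r)\le r\sqrt{\ell_n}.
\end{equation}
The first $d$ steps are $\pm e_1,\dots,\pm e_d$, so that $\mu_n\ge1$ for $n\ge d$.

\subsection{Runs of orthogonal steps}

For part (a) we fix a continuous function $\Psi\ge\psi$. Given the direction of $x_n$, we take its length to be the largest for which
\begin{equation}\label{eq:length}
|x_n|\le1,\qquad\ell_n\le\min\{1/n,\Psi(A_{n-1}^2)^{-6}\}.
\end{equation}
By \eqref{eq:sign}, the condition on $\eta_n$ in $\Omega(\Psi,K)$ then holds. For these steps $\sum\ell_n^2\le1$ and $\kappa_n\le2\kappa_{n-1}$. If the rule is used in all large rounds, then $A_n\to\infty$. Otherwise we would have $\ell_n=1/n$ eventually, and so $\det V_n\to\infty$.

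A step orthogonal to $\bt_{n-1}$ increases $R_n$, whatever its sign. This idea comes from Lattimore \cite{Lattimore}; see also \cite{CQRZ}. Here we must also control the condition number.

\begin{lemma}\label{lem:run}
Suppose that at a stopping time $m$ we have $\kappa_m\le2$, and that $r:=R_m$ exceeds a sufficiently large constant. Put $a:=\mu_m/r^2$, and let $\lambda^*\in[A_m^2,\infty]$ be $\mathcal F_m$-measurable. There is a run of steps which continues until $A_n^2=\lambda^*$ unless it is aborted earlier or at that time. The steps follow \eqref{eq:length}, except that the last may be shorter. The conditional probability of abortion is at most $1/2$. At every time $n\ge m$ of the run, except the time of abortion, $R_n\ge r$ and
\begin{equation}\label{eq:run}
\kappa_n\lesssim\frac{A_n^2/a}{r^2+\ln(A_n^2/a)},\qquad\frac{e^{R_n^2/2}}{R_n}\gtrsim\frac{e^{r^2/2}}{r^d}\Big(\frac{A_n^2}a\Big)^{(d-1)/2}.
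\end{equation}
All constants depend only on $d$.
\end{lemma}

\begin{proof}
Note that $1/(2a)\le|\bt_m|^2\le1/a$. Choose an orthonormal basis $u_1,\dots,u_d$ with $u_d=\bt_m/|\bt_m|$. In round $n$ choose $j<d$ minimizing $t_j:=\sum_{m<i<n}(u_j\cdot x_i)^2$, and step in the direction
\[
u_j-\frac{\bt_{n-1}\cdot u_j}{\bt_{n-1}\cdot u_d}\,u_d.
\]
Abort at the first $n$ with
\begin{equation}\label{eq:abort}
|\bt_n-\bt_m|>|\bt_m|/2\qquad\text{or}\qquad|S_n-S_m|^2>A_n^2R_n^2/(16d).
\end{equation}

Every step has $|x_n|^2\le2(u_j\cdot x_n)^2$, and the $t_j$ differ by at most $1\le\mu_m$. So, with the $t_j$ updated to include round $n$, we have $A_n^2\le4d(\mu_m+\min_jt_j)$. On the hyperplane $u_d^\perp$ we have $\|\theta\|^2_{V_n}\ge(\mu_m+\min_jt_j)|\theta|^2$. Hence
\begin{equation}\label{eq:eig}
V_n\text{ has at least }d-1\text{ eigenvalues}\ \ge A_n^2/(4d).
\end{equation}
Since $z_n=0$, \eqref{eq:rec} gives $R_n^2-R_{n-1}^2=\ell_n/(1+\ell_n)\ge\ln(1+\ell_n)-\ell_n^2$. Also $\det V_n/\det V_m\gtrsim A_n^2/\mu_m$. So for large $r$
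\begin{equation}\label{eq:growth}
R_n^2\ge r^2+\ln\frac{\det V_n}{\det V_m}-1\ge\frac{r^2}2+\ln\frac{A_n^2}a.
\end{equation}
Both \eqref{eq:eig} and \eqref{eq:growth} hold at the time of abortion too.

We next bound the probability of \eqref{eq:abort}. The increments $\bt_n-\bt_{n-1}=V_n^{-1}x_n$ are martingale differences, and $|V_n^{-1}x_n|^2\le\operatorname{tr}(V_{n-1}^{-1}-V_n^{-1})$. By Doob's inequality the first event in \eqref{eq:abort} has probability at most $4d/(\mu_m|\bt_m|^2)\le8d/r^2$. Suppose that the second event occurs with $e^iA_m^2\le A_n^2<e^{i+1}A_m^2$. By \eqref{eq:growth}, some coordinate of $S_n-S_m$ then has square greater than $e^iA_m^2(r^2/2+i)/(16d^2)$. By the exponential maximal inequality for sums of fair signs with predictable coefficients, the second event has probability at most
\[
\sum_{i\ge0}2d\exp\Big(-\frac{r^2/2+i}{32ed^2}\Big).
\]
For large $r$ both bounds are below $1/4$.

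Now let $n$ be a time at which the run is not aborted. Expand $R_n^2$ in an eigenbasis of $V_n$. By \eqref{eq:eig} and $|S_m|\le rA_m$,
\[
R_n^2\le\frac{4d|S_n|^2}{A_n^2}+\mu_n|\bt_n|^2\le8dr^2+\frac{R_n^2}2+\frac{9\mu_n}{4a}.
\]
Since $r^2\le\mu_n/a$, we obtain $\mu_n\gtrsim aR_n^2$. With \eqref{eq:growth} this gives the first bound in \eqref{eq:run}. It also gives $\det V_n\gtrsim A_n^{2(d-1)}aR_n^2$, while $\det V_m\le(2ar^2)^d$. Inserting these in the first inequality of \eqref{eq:growth} gives the second bound.
\end{proof}

\subsection{A martingale which crosses the boundary}

We prove Theorem \ref{th:optimal}(a). It suffices to treat $R_n$. Indeed, $R_n^\Gamma=R_n$ when $\bt_n\in\Gamma$, and finitely many orthogonal images of $\Gamma$ cover $\R^d\setminus\{0\}$. So one of finitely many orthogonal images of an example for $R_n$ is an example for $R_n^\Gamma$. We will use the identity
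\begin{equation}\label{eq:identity}
e^{\psi^2/2}/\psi=(K_*\psi^2)^{(d-1)/2}/g_+,
\end{equation}
and the fact that $e^{x^2/2}/x$ increases for $x\ge1$.

First suppose that $b$ is bounded. The hypothesis then implies $\liminf g_+>0$. Hence $\psi^2\lesssim\ln\lambda$, and the right-hand side of \eqref{eq:identity} is $O(\lambda^{(d-1)/2})$. Begin with $N$ unit steps along each coordinate axis. With positive probability all signs are positive, and then $r^2=dN$ and $a=1/d$. On this event start a run with $\lambda^*=\infty$ and $\Psi=\psi$. Off this event, or after abortion, set $x_n=0$. If $N$ is large and the run is never aborted, \eqref{eq:run} gives $R_n\ge\psi(A_n^2)$ for all large $n$, and $\kappa_n\lesssim A_n^2/\ln A_n^2\lesssim K(A_n^2)$.

Now suppose that $b\to\infty$, so that $K_*=K$ for large $\lambda$. Let $g=g_+$ if $g_+$ is eventually non-increasing. Otherwise let $g$ be a positive constant which is eventually below $g_+$. In both cases $\int^\infty g\,db/b=\infty$. For large $u$ let $\Lambda(u)\ge u^2$ be the least solution of $b(\lambda)=u^2$. Then $g\circ\Lambda$ is non-increasing and $\int^\infty g(\Lambda(u))\,du/u=\infty$. Average this function over $[u,2u]$ and divide by a continuous function which increases to infinity slowly enough. This yields a continuous non-decreasing $\rho\to\infty$ with
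\begin{equation}\label{eq:rho}
I_d(\rho)=\infty,\qquad\rho(u)^de^{-\rho(u)^2/2}=o\big(g(\Lambda(u))\big).
\end{equation}
Take $\Psi=\max(\psi,\rho)$ and repeat the following two stages.
\begin{quote}
1. Step along an eigenvector for the smallest eigenvalue of $V_{n-1}$. Stop at the first time $m$ at which $\kappa_m\le2$, $R_m\ge\rho(A_m^2)$, and $A_m^2$ exceeds both a large constant and twice its value at the start of the stage.

2. Perform the run of Lemma \ref{lem:run}, where $\lambda^*$ is the least $\lambda\ge A_m^2$ with $\lambda\ge aK(\lambda)\psi(\lambda)^2$.
\end{quote}

In Stage 1 we have $\kappa_n\le\max(\kappa_{n-1},2)$, and $\kappa_n\le2$ whenever the largest eigenvalue increases. If the stage never ends, the path therefore belongs to $\Omega(\rho,1)$ and has $R_n<\rho(A_n^2)$ a.a. By \eqref{eq:sharpness}, Stage 1 ends a.s.

Consider Stage 2, with $u=A_m^2$ and $r=R_m$. For $u\le\lambda\le\Lambda(u)$, \eqref{eq:rho} gives $g_+(\lambda)\ge g(\Lambda(u))\ge e^{-r^2/2}$, and so
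\begin{equation}\label{eq:psir}
\psi(\lambda)^2\lesssim r^2+\ln K(\lambda).
\end{equation}
At $\lambda=\Lambda(u)$ this implies $aK\psi^2\lesssim uK\ln\lambda=\lambda/u$. Hence $\lambda^*\le\Lambda(u)$, and the run ends. Before its last time we have $A_n^2/a<K(A_n^2)\psi(A_n^2)^2$. The function $x/(r^2+\ln x)$ increases for $x\ge1$, so \eqref{eq:run} and \eqref{eq:psir} give $\kappa_n\lesssim K(A_n^2)$. The last step at most doubles $\kappa_n$, and Stage 1 preserves the bound. Thus $\Omega(\psi,K)$ has probability one.

By the conditional Borel--Cantelli lemma, infinitely many runs are not aborted. At the end of such a run, \eqref{eq:run} and \eqref{eq:identity} give
\[
\frac{e^{R_n^2/2}}{R_n}\gtrsim\frac{g(\Lambda(u))}{r^de^{-r^2/2}}\cdot\frac{e^{\psi(A_n^2)^2/2}}{\psi(A_n^2)}.
\]
The first factor tends to infinity by \eqref{eq:rho}. Hence $R_n\ge\psi(A_n^2)$ i.o., and part (a) is proved.

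\subsection{Random walks with a leader}

We turn to Theorem \ref{th:optimal}(b). Replacing $\psi$ by $\min(\psi,\sqrt{3\ln_2\lambda})$, and then $K$ by $\min(K,\ln_2\lambda)$, keeps $I_-$ finite. Since $g_-$ is eventually non-increasing, $g_-\ln\lambda$ is bounded. So in the construction we may assume that for large $\lambda$
\[
2\ln_2\lambda\le\psi(\lambda)^2\le3\ln_2\lambda,\qquad1\le K(\lambda)\le\ln_2\lambda.
\]

Let $B_1,\dots,B_d$ be independent simple random walks. In each round we advance one of them. If walk $i$ has made $v_i(n)$ steps by round $n$, put $S_n=(B_i(v_i(n)))_{i\le d}$. Then $V_n=\operatorname{diag}(v_i(n))$ and $A_n^2=n$.

Fix a large constant $L=L(d)$. The rounds are divided into phases. A phase begins when all counts $v_i$ have a common value $s$, the first phase with $s=1$. Its \emph{leader} $\iota$ maximizes $|B_i(s)|$, with ties broken by index. Let
\[
s':=\min\{v>s\mid|B_\iota(v)|\le L\sqrt v\}.
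\]
In round $n+1$ we advance the leader if $v_\iota(n)<s'$ and $v_\iota(n)\le K(n)\min_iv_i(n)$. Otherwise we advance a walk with the smallest count. The next phase begins when all counts equal $s'$.

These choices are predictable, and $\kappa_n\le K(n)+1$. By \eqref{eq:sign}, $\eta_n(r)\lesssim r\sqrt{(\ln_2n)/n}$. So every path belongs to $\Omega(\psi,K)$, also for the original $K$ and the original $\psi=O(\lambda^{1/7})$.

For $0<|\theta|\le1/2$ let $\Prob_\theta$ be the law under which the walks are independent and the steps of $B_i$ are i.i.d.\ signs with mean $\theta_i$. If some phase never ends, let $s$ and $\iota$ belong to that phase and put
\[
T:=\max\{s|\theta|^2,\ |\theta|^2/\theta_\iota^2\}.
\]
Otherwise put $T=\infty$.

\begin{lemma}\label{lem:leader}
If $L$ is large enough, then $\Prob_\theta(T>t)\lesssim t^{-d}$, uniformly in $\theta$ and $t\ge1$.
\end{lemma}

\begin{proof}
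We may assume that $t$ is large in terms of $L$ and $d$. Put $u=|\theta|^{-2}$ and $M_i(v)=B_i(v)-\theta_iv$. Call $i$ \emph{strong} if $\theta_i^2u\ge t^{-1/2}$, and \emph{weak} otherwise. Consider three events:
\begin{description}
\item[(i)] $|M_i(v)|\le v|\theta|/(4\sqrt d)$ for all $i$ and all $v\ge t^{1/4}u$;
\item[(ii)] $|M_i(v)|\le v|\theta_i|/2$ for all strong $i$ and all $v\ge tu$;
\item[(iii)] for each weak $i$ there is $v\in(t^{1/4}u,t^{1/2}u]$ with $|B_i(v)|\le L\sqrt v$.
\end{description}
Hoeffding's maximal inequality gives $\Prob_\theta(\exists v\ge v_0:|M_i(v)|\ge\eps v)\le2e^{-\eps^2v_0/2}$. So (i) and (ii) fail with probability $O(t^{-d})$.

The interval in (iii) contains $w\ge\frac14\log_4t-1$ powers $4^l$. If (iii) fails for $i$, then $|M_i(4^l)|>(L-1)2^l$ at all of them. For each choice of signs, $\sum_l\pm2^{-l}M_i(4^l)$ is a linear combination of the centered steps, whose squared coefficients sum to at most $\sum_{l,l'}2^{-|l-l'|}\le3w$. By Hoeffding's inequality, (iii) fails with probability at most $d\,2^we^{-(L-1)^2w/6}$. This is $O(t^{-d})$ for large $L$.

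Assume (i)--(iii). Suppose that a phase begins at $s\ge t^{1/4}u$. Some $|\theta_i|$ is at least $|\theta|/\sqrt d$, so (i) shows that the leader has $|\theta_\iota|\ge|\theta|/(2\sqrt d)$. Then $|B_\iota(v)|\ge v|\theta|/(4\sqrt d)>L\sqrt v$ for all $v\ge s$, and the phase never ends. If moreover $s\le tu$, then $T\le t$.

Now take the last phase which begins at some $s\le t^{1/4}u$. If its leader is weak, then $s'\le t^{1/2}u$ by (iii), and the preceding paragraph applies to the next phase. If its leader is strong, then (ii) gives $|B_\iota(v)|\ge t^{1/4}\sqrt v/2>L\sqrt v$ for $v\ge tu$. So either $s'<tu$, and we conclude in the same way, or $s'=\infty$, and $T\le t$ directly.
\end{proof}

\subsection{Change of measure}

Fix a large $j$ and put $r=\psi(N_{j-1})$, $J=K(N_{j-1})$. Let $\tau$ be the first $n\in[N_j,N_{j+1}]$ with $r^2\le R_n^2\le3dr^2$, and $\tau=\infty$ if there is none. The classical law of the iterated logarithm for the $B_i$ gives $R_n^2\le3d\ln_2n$ a.a., and $\ln_2N_{j+1}\le r^2$. Also $\sum2^jg_-(N_{j-1})<\infty$. By the Borel--Cantelli lemma, it suffices to prove
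\begin{equation}\label{eq:block}
\Prob(\tau<\infty)\lesssim2^jg_-(N_{j-1}).
\end{equation}

Let $n\in[N_j,N_{j+1}]$, suppose that $T<\infty$, and let $s,\iota$ belong to the phase which never ends. Every count at time $n$ is at least $n/(d(K(n)+1))\ge N_{j-1}+1$. If $i\ne\iota$ and $v_i(n)>s$, then walk $i$ was last advanced in that phase, at a time when $K\ge J$. Hence $v_i(n)\le s+1+v_\iota(n)/J$ for all $i\ne\iota$. If in addition $\|\theta\|_{V_n}^2\le4dr^2$, then $|\theta|^2v_\iota(n)\le4dTr^2$. So the random variable
\[
\Phi(\theta):=\det(I+|\theta|^2V_\tau)^{1/2}\,\mathbf 1\{\tau<\infty,\ \|\theta\|_{V_\tau}^2\le4dr^2\}
\]
satisfies $\Phi(\theta)\lesssim T^{d/2}r(1+r^2/J)^{(d-1)/2}$. The density of $\Prob_\theta$ with respect to $\Prob$ on $\sigma(x_1,\dots,x_n)$ is $Z_n(\theta)=\prod_{i\le n}(1+\theta\cdot x_i)$. By Lemma \ref{lem:leader},
\begin{equation}\label{eq:tilt}
\E\big[Z_\tau(\theta)\Phi(\theta);\tau<\infty\big]=\int\Phi(\theta)\,d\Prob_\theta\lesssim r(1+r^2/J)^{(d-1)/2}.
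\end{equation}

On $\{\tau<\infty\}$ consider the ellipsoid
\[
\big\{\theta\ \big|\ \|\theta-\bt_\tau\|_{V_\tau}^2+|\theta-\bt_\tau|^2/|\bt_\tau|^2\le1/4\big\}.
\]
Its volume is a constant multiple of $|\bt_\tau|^d\det(I+|\bt_\tau|^2V_\tau)^{-1/2}$. Its points satisfy $1/2\le|\theta|/|\bt_\tau|\le3/2$ and $1\le\|\theta\|_{V_\tau}^2\le4dr^2$. As $\tau/\ln_2\tau\lesssim v_i(\tau)\le\tau$, they also satisfy $N_{j+1}^{-1/2}\le|\theta|\le1/2$ and $\tau|\theta|^3\le1$. Therefore on the ellipsoid
\[
\ln Z_\tau(\theta)\ge\theta\cdot S_\tau-\tfrac12\|\theta\|_{V_\tau}^2-\tau|\theta|^3\ge\tfrac12R_\tau^2-\tfrac12\|\theta-\bt_\tau\|_{V_\tau}^2-1\ge\tfrac12r^2-2.
\]
It follows that on $\{\tau<\infty\}$
\[
e^{r^2/2}\lesssim\int_{N_{j+1}^{-1/2}\le|\theta|\le1/2}Z_\tau(\theta)\Phi(\theta)\frac{d\theta}{|\theta|^d}.
\]
The measure $|\theta|^{-d}d\theta$ gives mass $O(2^j)$ to the domain of integration. Taking expectations and using \eqref{eq:tilt}, we obtain \eqref{eq:block}. This completes the proof of Theorem \ref{th:optimal}.

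\begin{thebibliography}{99}

\bibitem{APS} Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. In \emph{Advances in Neural Information Processing Systems 24}, 2011.

\bibitem{BHW} I.~Berkes, S.~H\"ormann and M.~Weber. Upper-lower class tests for weighted i.i.d.\ sequences and martingales. \emph{J. Theoret. Probab.}, 23:428--446, 2010.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CQRZ} F.~Chen, J.~Qian, A.~Rakhlin and N.~Zhivotovskiy. Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628, 2026.

\bibitem{CSW} M.~Cs\"org\H{o}, B.~Szyszkowicz and Q.~Wang. Darling--Erd\H{o}s theorem for self-normalized sums. \emph{Ann. Probab.}, 31:676--692, 2003.

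\bibitem{PKL} V.~H. de la Pe\~na, M.~J. Klass and T.~L. Lai. Theory and applications of multivariate self-normalized processes. \emph{Stochastic Process. Appl.}, 119:4210--4227, 2009.

\bibitem{EM} U.~Einmahl and D.~M. Mason. Some results on the almost sure behavior of martingales. In \emph{Limit Theorems in Probability and Statistics (P\'ecs, 1989)}. North-Holland, 1990.

\bibitem{Erdos} P.~Erd\H{o}s. On the law of the iterated logarithm. \emph{Ann. of Math.}, 43:419--436, 1942.

\bibitem{Feller43} W.~Feller. The general form of the so-called law of the iterated logarithm. \emph{Trans. Amer. Math. Soc.}, 54:373--402, 1943.

\bibitem{Feller46} W.~Feller. The law of the iterated logarithm for identically distributed random variables. \emph{Ann. of Math.}, 47:631--638, 1946.

\bibitem{GK} P.~S. Griffin and J.~D. Kuelbs. Some extensions of the LIL via self-normalizations. \emph{Ann. Probab.}, 19:380--395, 1991.

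\bibitem{IM} K.~It\^o and H.~P. McKean. \emph{Diffusion Processes and Their Sample Paths}. Springer, 1965.

\bibitem{Janz} D.~Janz. Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874, 2026.

\bibitem{LW} T.~L. Lai and C.~Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.}, 10:154--166, 1982.

\bibitem{Lattimore} T.~Lattimore. A lower bound for linear and kernel regression with adaptive covariates. In \emph{Conference on Learning Theory}, PMLR 195:2095--2113, 2023.

\bibitem{RS70} H.~Robbins and D.~Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.}, 41:1410--1429, 1970.

\bibitem{RS71} H.~Robbins and D.~Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, pages 233--257. Academic Press, 1971.

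\bibitem{SMT} T.~Sasai, K.~Miyabe and A.~Takemura. Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for self-normalized martingales: a game-theoretic approach. arXiv:1504.06398, 2015; \emph{Ann. Probab.}, 47, 2019.

\bibitem{SV} G.~Shafer and V.~Vovk. \emph{Probability and Finance: It's Only a Game!} Wiley, 2001.

\bibitem{WWR} J.~Whitehouse, Z.~S. Wu and A.~Ramdas. Time-uniform self-normalized concentration for vector-valued processes. arXiv:2310.09100, 2023.

\end{thebibliography}

\end{document}
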